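# Exponentially long prethermal plateaus in out-of-time ordered correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Out-of-time ordered commutators of a dipolar spin chain level off in a strong transverse field, and this plateau has been read as a sign of prethermalization. Here we prove bounds on its lifetime that are uniform in the chain length and keep the full $1/r^3$ interaction. For a field $g$ and coupling $J$, energy conservation alone protects the plateau after a sudden quench for a time of order $g^2/J^3$. An exact solution shows that this time cannot be improved in general, even when the emergent charge never decays. If the interaction is instead switched smoothly, the whole multiple quantum coherence spectrum stays frozen, to exponential accuracy, for a time exponentially long in $g/J$. The switching needs no knowledge of the dressed charge.

---

An isolated many-body system can be very slow to equilibrate without being integrable or disordered. One mechanism is prethermalization: when a uniform field $g$ greatly exceeds the coupling $J$, a dressed magnetization is conserved for a time exponentially long in $g/J$ [1–3]. Related theorems cover power-law interactions [4] and several classes of drives [5], and quasi-conserved quantities have been observed in nuclear spin chains [6]. These theorems concern expectation values and local observables. Out-of-time ordered (OTO) commutators of collective observables are more delicate, because operator growth amplifies small errors.

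Wei *et al.* [7] measured such commutators in fluorapatite up to $Jt\approx10$. They found an early saturation at large field and attributed it to the emergent conserved quantity. This left open how long the plateau lasts and whether it requires that quantity. The general bounds known for these commutators limit only their growth: as $t^{3d}$ in $d$ dimensions [8], recently improved to $t^d$ [9]. Both assume static, short-range interactions, and neither predicts a plateau.

Here we show that the plateau after a quench follows from energy conservation, with a guaranteed lifetime that is only quadratic in $g$. We then prove that smooth switching makes the lifetime exponential. Both time scales are optimal for the classes of Hamiltonians considered. The longer proofs are in the Supplementary Material (SM).

We consider an open chain of $L\ge2$ spins-1/2, with total spin components $X,Y,Z$ and

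$$
H(t)=gZ+f(t)V,\qquad V=\sum_{j<k}h_{jk}+\sum_j h_j . \tag{1}
$$

Each $h_{jk}$ is a real combination of products $S^j_aS^k_b$, with $\|h_{jk}\|\le J|j-k|^{-\alpha}$ and $\alpha>5/2$. The $h_j$ are on-site fields with $\|h_j\|\le J$. The Hamiltonian of Ref. [7] has $f=1$, $h_j=0$ and

$$
h_{jk}=-\frac{J}{|j-k|^{3}}\Big[S_y^jS_y^k-\tfrac12\big(S_x^jS_x^k+S_z^jS_z^k\big)\Big]. \tag{2}
$$

We set $\epsilon=J/g$ with $g>0$, and $\lambda(t)=\min(1+Jt,L)$. The letters $K$ and $c$ denote large and small positive constants that depend only on $\alpha$ and may change from line to line.

Let $A(t)=U(t)AU(t)^\dagger$, where $U$ is the propagator, and let $\|A\|_p=(2^{-L}\mathrm{Tr}|A|^p)^{1/p}$. The infinite-temperature OTO commutator is $C_{AB}(t)=4L^{-1}\|[A(t),B]\|_2^2$. Every operator splits into coherence orders, $A=\sum_qA_q$ with $[Z,A_q]=qA_q$. A multiple quantum coherence (MQC) experiment measures $I_q=4L^{-1}\|Y(t)_q\|_2^2$, and $\sum_qI_q=1$, $\sum_qq^2I_q=C_{YZ}$ [7,10]. We study the broadening

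$$
\mathcal B(t)=\sum_q|q^2-1|\,I_q(t), \tag{3}
$$

which bounds both $|C_{YZ}-1|$ and the total intensity outside the initial orders $q=\pm1$.

The square root of $\mathcal B$ is a seminorm of $Y(t)$ that is invariant under taking adjoints. Write $Y=(S_+-S_+^\dagger)/2i$ with $S_+=X+iY$. Since $|q^2-1|\le3(q-1)^2$ for all integers $q$,

$$
\mathcal B(t)\le\frac{12}{L}\,\big\|[Z,S_+(t)]-S_+(t)\big\|_2^2 . \tag{4}
$$

Our main tool is a growth bound that tolerates both power-law tails and driving. For traceless $A$ and $B$,

$$
\|[A(t),B]\|_2\le K\,N(A)N(B)\sqrt{L\,\lambda(t)} . \tag{5}
$$

Here $N$ is a local norm, with $N(Z),N(S_+)\le1$ and $N(V)\le KJ$. Equation (5) holds for arbitrarily time-dependent couplings obeying the bound above, and for on-site fields of any strength (Sections I and II in SM).

Consider first the quench, $f=1$. **For all $g$, $L$ and $t\ge0$,**

$$
\mathcal B(t)\le K\epsilon^2\lambda(t),\qquad C_{ZZ}(t)\le K\epsilon^2\big[1+\epsilon^2\lambda(t)\big]. \tag{6}
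$$

To prove this, substitute $gZ=H-V$ and use the conservation of $H$:

$$
\begin{aligned}
g\big([Z,S_+(t)]-S_+(t)\big)&=[V,S_+](t)-[V,S_+(t)],\\
g^2[Z(t),Z]&=g[Z,V](t)-g[Z,V]+[V(t),V].
\end{aligned} \tag{7}
$$

Equation (5) bounds every term on the right, and Eq. (4) then gives Eq. (6).

Thus $C_{YZ}$ stays near 1 for $t\ll g^2/J^3$. No dressed charge entered the argument, so such a plateau does not by itself certify a second conserved quantity. The analogous point for the expectation value of $Z$ was made in Ref. [1].

The time $g^2/J^3$ cannot be improved within the class (1). For the Ising chain $V=J\sum_jS_y^jS_y^{j+1}$, with $L\to\infty$ taken first, we find (Section IV in SM)

$$
\lim_{t\to\infty}\frac{C_{YZ}(t)}{t}=\frac{8}{3\pi}\min\Big(g,\frac{J^3}{8g^2}\Big),\qquad
\lim_{g\to\infty}C_{YZ}\Big(\frac{\tau g^2}{J^3}\Big)=1+\frac{\tau}{3\pi} \tag{8}
$$

for every $\tau>0$. The plateau ends although the dressed charge, here the number of Bogoliubov fermions, is conserved forever. The slope peaks at exactly $g/J=1/2$, with free fermions on both sides. A peak like the one seen near this value in Ref. [7] therefore need not mark the onset of thermalization.

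The plateau is not a true saturation in the dipolar chain either, once generic weak fields are present. Add fields $h_j=\mathbf b_j\cdot\mathbf S^j$ to Eq. (2). There are constants $g_0$ and $L_0$ such that, for $g\ge g_0J$, $L\ge L_0$ and Lebesgue-almost every choice of $|\mathbf b_j|\le J$, the infinite-time average obeys

$$
c\,\epsilon^2L\le\overline{C_{YZ}}\le1+K\epsilon^2L . \tag{9}
$$

The fields may be arbitrarily weak, and eigenstate thermalization is not assumed (Section V in SM).

The growth in Eq. (6) arises because the MQC rotation is generated by the bare $Z$. It differs from the dressed charge by an extensive operator of order $\epsilon$, which disturbs every spin that $Y(t)$ has reached. This mismatch disappears if $V$ is switched off smoothly before the rotation.

Call $f$ *admissible* if it is real on $[0,T]$, and analytic with $|f|\le3$ at all complex times within distance $1/J$ of $[0,T]$. Let $\eta_t=\max_{|z-t|\le1/J}|f(z)|$. Our main result is that, **for every admissible $f$ and all $g$, $L$ and $T$,**

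$$
\boxed{\;\mathcal B(T)+C_{ZZ}(T)\le K\epsilon^2\eta_0^2+K\lambda(T)\big(\epsilon\,\eta_T+JT\,e^{-cg/J}\big)^2\;} \tag{10}
$$

(Section III in SM). For example, take $g\ge J$ and the flat-top window

$$
f_0(t)=\frac{J}{\sqrt\pi}\int_{t_0}^{T-t_0}e^{-J^2(t-s)^2}ds,\qquad Jt_0=1+\sqrt{g/J},\quad T\ge2t_0 . \tag{11}
$$

Between its two short ramps, this is the Hamiltonian of Ref. [7] up to Gaussian tails. Since $|f_0(t+iy)|\le e^{J^2y^2}f_0(t)$, the window is admissible and $\eta_0,\eta_T\le2e^{-g/J}$. The right side of Eq. (10) is then at most $K(1+JT)^3e^{-2cg/J}$, so

$$
\mathcal B(T)+C_{ZZ}(T)\le Ke^{-cg/J}\qquad\text{for}\quad JT\le e^{cg/3J}. \tag{12}
$$

The term $\eta_0$ in Eq. (10) carries no factor $\lambda(T)$. A sudden start followed by a smooth end thus also gives an exponentially long plateau, with $\mathcal B=O(\epsilon^2)$.

The exponential is optimal up to the value of $c$. For the dipolar chain at large $g/J$, there is an admissible $f$ with equally small end values for which $C_{ZZ}(T)\ge c$ at some $JT\le e^{2g/J}$ (Section III in SM).

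Adiabatic switching has a long history in solid-state NMR [11]. In the pulse sequence of Ref. [7], the interpulse delays set the strength of $V$ and a phase increment sets $g$. The function $f$ can therefore be varied from cycle to cycle with the existing controls.

In conclusion, smooth switching raises the guaranteed lifetime of the OTO plateau from quadratic to exponential in $g/J$, for the full dipolar chain at any length. The results have three limitations:

- The constants are not optimized, so the bounds are not quantitative at $g/J\sim1$.
- Equations (6) and (10) concern the average Hamiltonian (1), without finite-cycle corrections or interchain couplings.
- We have not proved linear growth in the infinite dipolar chain. Our lower bounds for the quench are Eqs. (8) and (9).

---

# SUPPLEMENTARY MATERIAL

## I. Operator Norms

We expand operators in monomials $P$, the tensor products of $1$, $\sigma^z$ and $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$. They are orthogonal, and each has a definite coherence order. Let $n(P)$ count the nontrivial sites of $P$, and let $r(P)$ be the number of sites in the smallest interval containing them. For traceless $A=\sum_Pa_PP$ and $\kappa\ge0$, define

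$$
N_\kappa(A)=\max_j\sum_{P\ni j}|a_P|\,r(P)^{3/2}e^{\kappa n(P)},\qquad N=N_0 .
$$

Because $\alpha>5/2$, we have $N_2(V)\le\Lambda J$ for some $\Lambda\ge1$ depending only on $\alpha$.

A product $PP'$ is a combination of monomials on the union of the supports, with coefficients of total modulus at most 1. Only overlapping pairs contribute to a commutator, and for them the union has length at most $r(P)r(P')$. Using $ne^{-\delta n}\le1/(e\delta)$, we obtain for $0<\delta\le\kappa$

$$
N_{\kappa-\delta}([A,B])\le\frac{4}{e\delta}N_\kappa(A)N_\kappa(B). \tag{S1}
$$

Applying this $m$ times with loss $\delta/m$, and using $m^m\le e^mm!$, gives

$$
\frac1{m!}N_{\kappa-\delta}(\mathrm{ad}_A^mB)\le\Big(\frac{4N_\kappa(A)}{\delta}\Big)^mN_\kappa(B). \tag{S2}
$$

We say that $A=\sum_jA_j$ has *range* $r$ if each $A_j$ is traceless, is supported in $[j,j+r)$, and has $\|A_j\|\le1$. For $m\ge r$, a sum of at most $m$ consecutive terms satisfies

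$$
\Big\|\sum A_j\Big\|_p\le K\sqrt{mr},\qquad p\le12 . \tag{S3}
$$

To see this, separate Hermitian and anti-Hermitian parts and sort the indices modulo $r$. The terms in one class have disjoint supports, so under the normalized trace they are independent, centered, bounded random variables. Khintchine's inequality bounds each of the $r$ classes by $K\sqrt{m/r}$.

For a general traceless $A$, group the monomials with $2^{s-1}<r(P)\le2^s$ by their leftmost site. This gives

$$
A=\sum_sa_sA^{(s)},\qquad\sum_s|a_s|r_s\le KN(A), \tag{S4}
$$

where $A^{(s)}$ has range $r_s=\min(2^s,L)$. In particular, $\|A\|_p\le KN(A)\sqrt L$ for $p\le12$.

## II. Growth of OTO Commutators

### Light cone

Let $\mathbb E_I$ be the normalized partial trace over the sites outside $I$. It is a contraction in every $\|\cdot\|_p$. Suppose that $\psi$ is traceless and supported in an interval $I$, and that $I'$ contains all sites within distance $d$ of $I$. Then

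$$
\|\psi(t)-\mathbb E_{I'}\psi(t)\|_2\le\frac{KJt}{d}\|\psi\|_2 . \tag{S5}
$$

This is a form of the linear Frobenius light cone of Tran *et al.* [12]; see Ref. [13] for slower decays. We include a proof.

Let $\Pi_x$ project onto monomials whose rightmost nontrivial site is $x$. Put $\phi(x)=\max(x-\max I,0)$, $\Phi=\sum_x\phi(x)\Pi_x$ and $\mathcal L=\mathrm{ad}_{H(t)}$. Then $[\Phi,\mathcal L]=\mathcal T-\mathcal T^\dagger$, where

$$
\mathcal T=\sum_{y>x}[\phi(y)-\phi(x)]\,\Pi_y\mathcal L\Pi_x .
$$

For $\rho=1,2,4,\dots$, let $\mathcal T_\rho$ collect the terms with $\rho\le y-x<2\rho$. Only a coupling $h_{jy}$ with $j\le x$ can move the right end from $x$ to $y$. Hence, for any operator $O$,

$$
\Pi_y\mathcal T_\rho O=\Big[\sum_{j\le y-\rho}h_{jy},\ \sum_{x:\ \rho\le y-x<2\rho}[\phi(y)-\phi(x)]\,\Pi_xO\Big].
$$

The first entry has operator norm at most $KJ\rho^{1-\alpha}$, and $|\phi(y)-\phi(x)|\le2\rho$. Each $x$ occurs for at most $\rho$ values of $y$. Summing squares over $y$ gives $\|\mathcal T_\rho\|\le KJ\rho^{5/2-\alpha}$, which is summable over dyadic $\rho$.

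Thus $\|[\Phi,\mathcal L]\|\le KJ$, whatever the on-site fields. Since $\Phi\psi=0$, Duhamel's formula gives $\|\Phi\psi(t)\|_2\le KJt\|\psi\|_2$. Markov's inequality, together with the same estimate for the left end, proves Eq. (S5).

### Sum over length scales

We follow Ref. [9] in applying Hölder's inequality to whole blocks of spins. Their exponential tails are not available here, so we use blocks on all dyadic scales.

Let $A$ and $B$ have ranges $r_A,r_B\le L$, and put $\ell=r_A+r_B+\lceil Jt\rceil$. Suppose first that $\ell\le L$. At level $n\ge0$, partition the chain into consecutive blocks $I$ of length $\ell_n=2^n\ell$, each made of two blocks of the previous level. Stop at the first level with $\ell_n\ge L$. There are at most $2L/\ell_n$ blocks at level $n$.

Let $A_I=\sum_{j\in I}A_j$, and let $\hat I$ be $I$ enlarged by $2\ell_n$ on each side. Define

$$
M_I=\mathbb E_{\hat I}A_I(t)-\sum_{I'}\mathbb E_{\hat I'}A_{I'}(t),
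$$

where $I'$ runs over the two halves of $I$ and the sum is absent at level 0. The sum of $M_I$ over all blocks and levels telescopes to $A(t)$, and $M_I$ is supported in $\hat I$.

Unitary invariance of the norms and Eqs. (S3) and (S5) give

$$
\|M_I\|_{12}\le K\sqrt{r_A\ell_n},\qquad\|M_I\|_2\le K2^{-n}\sqrt{r_A\ell_n}.
$$

Therefore

$$
\|M_I\|_3\le\|M_I\|_2^{3/5}\|M_I\|_{12}^{2/5}\le K2^{-3n/5}\sqrt{r_A\ell_n}.
$$

At most $6\ell_n$ consecutive terms of $B$ meet $\hat I$, and their sum has 6-norm at most $K\sqrt{r_B\ell_n}$. By Hölder's inequality,

$$
\|[M_I,B]\|_2\le K2^{-3n/5}\ell_n\sqrt{r_Ar_B}.
$$

These commutators are traceless and supported within $3\ell_n$ of $I$. Those of one level are therefore orthogonal when their block indices differ by 7 or more. Level $n$ thus contributes at most

$$
K2^{-3n/5}\sqrt{r_Ar_BL\ell_n}=K2^{-n/10}\sqrt{r_Ar_BL\ell},
$$

which is summable in $n$.

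If $\ell>L$, we use instead $\|[A(t),B]\|_2\le2\|A\|_4\|B\|_4\le KL\sqrt{r_Ar_B}$. Since $\ell\le3r_Ar_B(1+Jt)$, in both cases

$$
\|[A(t),B]\|_2\le Kr_Ar_B\sqrt{L\lambda(t)} .
$$

Summing over the decompositions (S4) of $A$ and $B$ proves Eq. (5).

## III. Constructing the Time-Dependent Prethermal Charge

For admissible $f$, we construct $Q(t)$ such that, with $\Delta=\dot Q+i[H,Q]$,

$$
N\big(Q(t)-Z\big)\le K\epsilon\,\eta_t,\qquad N\big(\Delta(t)\big)\le KJe^{-cg/J}. \tag{S6}
$$

The method combines the iterated rotations of Refs. [1,3] with the Cauchy estimates of exponential adiabatic theory [14]. Let $n_*=\lfloor g/(100\Lambda J)\rfloor$. If $n_*=0$, the choice $Q=Z$ works, so assume $n_*\ge1$.

Write $H_n=gZ+D_n+W_n$, where $D_n$ has coherence order 0 and $W_n$ has only nonzero orders. Start from $H_0=H$ and define

$$
G_n=\sum_{q\ne0}\frac{(W_n)_q}{gq},\qquad H_{n+1}=e^{G_n}H_ne^{-G_n}+i(\partial_te^{G_n})e^{-G_n}.
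$$

For real times $G_n$ is anti-Hermitian, and $g[Z,G_n]=W_n$. Expanding the exponentials gives $H_{n+1}=gZ+D_n+E_n$, with

$$
E_n=\sum_{m\ge1}\mathrm{ad}_{G_n}^m\Big(\frac{D_n}{m!}+\frac{m\,W_n}{(m+1)!}\Big)+i\sum_{m\ge0}\frac{\mathrm{ad}_{G_n}^m\dot G_n}{(m+1)!}.
$$

Fix $t\in[0,T]$. For an operator depending analytically on time, set

$$
\langle A\rangle_n=\max\big\{N_{2-n/n_*}(A(z)):\ J|z-t|\le1-n/n_*\big\}.
$$

Let $d_n=\langle D_n\rangle_n$ and $w_n=\langle W_n\rangle_n$. We claim that, for $0\le n\le n_*$,

$$
w_n\le2^{-n}\eta_t\Lambda J,\qquad d_n\le(2-2^{-n})\eta_t\Lambda J. \tag{S7}
$$

This holds for $n=0$. Suppose it holds at step $n<n_*$. Then $d_n+w_n\le6\Lambda J$ and $\langle G_n\rangle_n\le w_n/g$. On the next smaller disc, Cauchy's estimate bounds $N_{2-n/n_*}(\dot G_n)$ by $n_*Jw_n/g$.

Apply Eq. (S2) with $\delta=1/n_*$. The ratio of the resulting geometric series is at most $4n_*w_n/g\le1/2$, so

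$$
\langle E_n\rangle_{n+1}\le\frac{n_*w_n}{g}\big[8(d_n+w_n)+2J\big]\le\frac{50\Lambda Jn_*}{g}\,w_n\le\frac{w_n}2 .
$$

Projecting onto coherence orders does not increase $N_\kappa$, and Eq. (S7) follows at step $n+1$.

Now set $R=e^{G_{n_*-1}}\cdots e^{G_0}$ and $Q=R^\dagger ZR$. With $R_{n,\theta}=e^{\theta G_n}e^{G_{n-1}}\cdots e^{G_0}$, we have

$$
\Delta=iR^\dagger[W_{n_*},Z]R,\qquad Q-Z=\frac1g\sum_{n<n_*}\int_0^1R_{n,\theta}^\dagger W_nR_{n,\theta}\,d\theta . \tag{S8}
$$

Apply Eq. (S2) to each conjugation with $\delta=1/(2n_*)$. Since $8n_*\sum_nN_1(G_n)\le48n_*\Lambda J/g<1/2$,

$$
N(R_{n,\theta}^\dagger AR_{n,\theta})\le N_{1/2}(A)\prod_m\big[1-8n_*N_1(G_m)\big]^{-1}\le2N_{1/2}(A).
$$

The coherence order of $P$ is at most $n(P)$ in modulus, so $N_{1/2}([W_{n_*},Z])\le N_1(W_{n_*})$. Equations (S7) and (S8) now give $N(Q-Z)\le4\Lambda\epsilon\eta_t$ and $N(\Delta)\le6\Lambda J2^{-n_*}$. This proves Eq. (S6).

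### Frozen coherence orders

Integrating $\partial_s(U^\dagger QU)=U^\dagger\Delta U$ gives

$$
U(T)^\dagger ZU(T)-Z=[Q(0)-Z]+U(T)^\dagger[Z-Q(T)]U(T)+\int_0^TU(s)^\dagger\Delta(s)U(s)\,ds .
$$

Take the commutator with a traceless $A$, and use $\|[U(s)^\dagger BU(s),A]\|_2=\|[B,A(s)]\|_2$. Equation (5) applies with $J$ replaced by $3J$. Together with Eq. (S6), it yields

$$
\big\|[Z,A(T)]-[Z,A](T)\big\|_2\le KN(A)\sqrt L\,\Big[\epsilon\eta_0+\sqrt{\lambda(T)}\big(\epsilon\eta_T+JTe^{-cg/J}\big)\Big].
$$

The choice $A=Z$, and the choice $A=S_+$ combined with Eq. (4), prove Eq. (10).

### Optimality of the exponential

For the dipolar chain, $V=V_0+V_2+V_{-2}$ with $\|V_2\|_2\ge cJ\sqrt L$. Take

$$
f(t)=\mu f_0(t)\cos2gt,\qquad\mu=e^{-2g/J}.
$$

This is admissible, with $\eta_0,\eta_T\le2e^{-g/J}$. Choose $T$ so that $\mu J\int_0^Tf_0=s$, a small constant. For large $g/J$ we then have $JT\le e^{2g/J}$, and the end terms in Eq. (10) are $O(\epsilon^2)$.

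In the frame rotating with $gZ$, the Hamiltonian is $\tilde H=f\sum_qe^{iqgt}V_q$. Two applications of Duhamel's formula, with Eq. (S1), give

$$
\Big\|U^\dagger ZU-Z-i\int_0^T[\tilde H,Z]\,dt\Big\|_2\le Ks^2\sqrt L .
$$

The order-2 component of the integral has norm $2\,|\int_0^Tfe^{2igt}dt|\,\|V_2\|_2$. Since $f_0$ is unimodal and at most 1, integration by parts gives $|\int_0^Tf_0e^{4igt}dt|\le1/g$. Hence $|\int_0^Tfe^{2igt}dt|\ge s/(4J)$ for large $g/J$, and

$$
\|[Z(T),Z]\|_2=\|[Z,U^\dagger ZU]\|_2\ge(cs-Ks^2)\sqrt L .
$$

For small enough $s$, this bounds $C_{ZZ}(T)$ below by a positive constant.

## IV. Exact Results for the Ising Chain

The fermionic representation is standard and was applied to OTO correlators in Refs. [8,15]. Define Majorana operators

$$
\chi_{2j-1}=\sigma^z_1\cdots\sigma^z_{j-1}\sigma_j^y,\qquad\chi_{2j}=\sigma^z_1\cdots\sigma^z_{j-1}\sigma_j^x .
$$

Then $H=\frac i4\chi^Th\chi$ and $Z=\frac i4\chi^Tz\chi$. The matrices are antisymmetric, with $h_{2j-1,2j}=g$, $h_{2j,2j+1}=J/2$ and $z_{2j-1,2j}=1$. It follows that $U^\dagger ZU=\frac i4\chi^Tm\chi$ with $m=e^{-ht}ze^{ht}$.

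Up to a phase, $\sigma_j^y=\chi_1\cdots\chi_{2j-1}$. For $p<q$, this operator fails to commute with $\chi_p\chi_q$ exactly when $p\le2j-1<q$. The commutator is then a Majorana monomial of degree $2j-1$, and different triples $(j,p,q)$ give orthogonal monomials. Therefore

$$
C_{YZ}(t)=\frac1L\sum_j\ \sum_{p\le2j-1<q}m_{pq}^2 .
$$

Group the operators into cells $(\chi_{2j-2},\chi_{2j-1})$. Each pair is counted as many times as the distance between its cells. As $h$ is banded, the ends of the chain do not contribute when $L\to\infty$ at fixed $t$.

In terms of Pauli matrices $\boldsymbol\tau$, the Fourier symbols of $z$ and $h$ are $i\mathbf e\cdot\boldsymbol\tau$ and $i\boldsymbol\omega\cdot\boldsymbol\tau$, where

$$
\mathbf e(k)=(\sin k,-\cos k,0),\qquad\boldsymbol\omega(k)=g\,\mathbf e(k)+(0,J/2,0).
$$

The symbol of $m$ is $i\mathbf m\cdot\boldsymbol\tau$, where $\mathbf m(k)$ is $\mathbf e$ rotated about $\boldsymbol\omega$ by the angle $2\omega t$, with $\omega=|\boldsymbol\omega|$. With Fourier coefficients $\mathbf m_r$, Parseval's identity gives

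$$
C_{YZ}(t)=\sum_r|r|\,|\mathbf m_r|^2=\int_{-\infty}^{\infty}\frac{dy}{2\pi y^2}\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,|\mathbf m(k+y)-\mathbf m(k)|^2 . \tag{S9}
$$

Let $\theta$ be the angle between $\mathbf e$ and $\boldsymbol\omega$, and substitute $y=s/t$. As $t\to\infty$, the squared difference tends to $\sin^2\theta\,|e^{2i\omega's}-1|^2$ for almost every $k$. Since $|\partial_k\mathbf m|\le1+2gt$, it is dominated by a multiple of $\min(1,s^2)$. Hence

$$
\lim_{t\to\infty}\frac{C_{YZ}}t=\int_{-\pi}^\pi\frac{dk}{2\pi}\,2|\omega'|\sin^2\theta=\frac2\pi\int_{|g-J/2|}^{g+J/2}\Big[1-\Big(\frac{\omega^2+g^2-J^2/4}{2g\omega}\Big)^2\Big]d\omega .
$$

The last integral equals $4g/3$ for $g\le J/2$ and $J^3/(6g^2)$ for $g\ge J/2$. This proves the first limit in Eq. (8).

For the second limit, let $\mathbf u$ be the component of $\mathbf e$ perpendicular to $\hat{\boldsymbol\omega}=\boldsymbol\omega/\omega$. Then

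$$
\mathbf m=(\mathbf e-\mathbf u)+\big[\mathbf u\cos2\omega t+\hat{\boldsymbol\omega}\times\mathbf u\,\sin2\omega t\big].
$$

As $\epsilon\to0$, both $\hat{\boldsymbol\omega}$ and $\mathbf u/\epsilon$ converge in $C^1$. Also $|\mathbf u|/\epsilon\to|\sin k|/2$ and $\omega'/J\to(\sin k)/2$ uniformly.

The static part contributes $1+o(1)$ to Eq. (S9). The cross term is at most $2\|\partial_k(\mathbf e-\mathbf u)\|_{L^2}\|\mathbf u\|_{L^2}=O(\epsilon)$. Dominated convergence applies to the oscillating part divided by $\epsilon$, now with $y=s/(Jt)$. At $\epsilon^2Jt=\tau$ its contribution tends to

$$
\tau\int_{-\pi}^{\pi}\frac{dk}{2\pi}\frac{|\sin k|^3}{4}=\frac{\tau}{3\pi}.
$$

## V. Late Times in the Dipolar Chain

The upper bound in Eq. (9) follows from Eq. (6). Late-time OTO correlators were computed from a generic spectrum in Ref. [16], and the genericity argument below is in the spirit of Ref. [17].

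### Nondegenerate gaps

Consider the product of $E_a+E_d-E_b-E_c$ over all labels with $\{a,d\}\ne\{b,c\}$ as multisets. It is symmetric in the eigenvalues, so it is a polynomial in the fields $\mathbf b_j$. It suffices to find one choice of fields, of any size, for which it is nonzero.

Let the total field on site $j$ be $\Omega\,3^j\mathbf n_j$, with unit vectors $\mathbf n_j$. As $\Omega\to\infty$, the levels are labeled by $s_j=\pm1/2$:

$$
E_s=\Omega\sum_j3^js_j+\sum_{j<k}\mathcal J_{jk}s_js_k+O(\Omega^{-1}),\qquad\mathcal J_{jk}=-\frac{J}{|j-k|^3}\,\mathbf n_j\cdot\mathrm{diag}(-\tfrac12,1,-\tfrac12)\,\mathbf n_k .
$$

At order $\Omega$, a factor can vanish only if $s^a+s^d=s^b+s^c$. In that case $u=s^b-s^a$ and $u'=s^c-s^a$ are nonzero and have disjoint supports, and the factor tends to $\sum_{j\ne k}\mathcal J_{jk}u_ju'_k$.

This limit is a nonzero analytic function of the directions, because its part odd in both $\mathbf n_j$ and $\mathbf n_k$ is a single term. Generic directions and large $\Omega$ make all factors nonzero. The levels and gaps are therefore nondegenerate for almost all fields.

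### Lower bound

Let $y_n$ and $v_n$ be the variances of $Y$ and $Z$ in the eigenstate $|n\rangle$. In this subsection $\langle\cdot\rangle$ is the uniform average over $n$. We have

$$
\mathrm{Tr}\big|[\,|m\rangle\langle n|,Z]\big|^2=v_m+v_n+(Z_{mm}-Z_{nn})^2 .
$$

With nondegenerate gaps, distinct off-diagonal elements of $Y(t)$ do not interfere in the time average. Hence

$$
\overline{C_{YZ}}\ge\frac8L\langle y_nv_n\rangle . \tag{S10}
$$

We first show that $v_n$ is large for a fixed fraction of the eigenstates. Since $gZ=H-V$, we have $v_n\le(V^2)_{nn}/g^2$, and so

$$
\langle v_n^2\rangle\le\|V\|_4^4/g^4\le K\epsilon^4L^2 .
$$

The mean $\langle v_n\rangle$ is the squared 2-norm of the off-diagonal part of $Z$. The Cauchy–Schwarz inequality gives

$$
\langle v_n\rangle\ge\frac{\|[H,Z]\|_2^4}{\|[H,[H,Z]]\|_2^2}\ge c\,\epsilon^2L .
$$

Here $\|[H,Z]\|_2\ge cJ\sqrt L$ because of the double-quantum terms in Eq. (2), and $\|[H,[H,Z]]\|_2\le KgJ\sqrt L$ for $g\ge J$ by Eq. (S1). By the Paley–Zygmund inequality, $v_n\ge c\epsilon^2L$ on a set $\mathcal G$ containing at least a fraction $\delta$ of the eigenstates, where $\delta>0$ is an absolute constant.

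It remains to show that $y_n$ is large on $\mathcal G$. The spectrum of $Y$ is binomial, and each eigenvalue has weight at most $L^{-1/2}$. For $L\ge16/\delta^2$, the subspace $|Y|\le\delta\sqrt L/8$ thus has relative dimension at most $\delta/2$. Consequently

$$
\langle1_{\mathcal G}\,(Y^2)_{nn}\rangle\ge\delta^3L/128 .
$$

The diagonal elements of $[H,X]=igY+[V,X]$ vanish, so

$$
\langle Y_{nn}^2\rangle\le\|[V,X]\|_2^2/g^2\le K\epsilon^2L .
$$

For small enough $\epsilon$, these two bounds give $\langle1_{\mathcal G}\,y_n\rangle\ge cL$. Inserting this in Eq. (S10) proves Eq. (9).
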